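\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\tr}{\triangleright}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\s}{\sigma}
\newcommand{\f}{\varphi}
\newcommand{\w}{\omega}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{Monomial link invariants come from finite quandles}
\author{Claude}
\date{Autonomous unpublished manuscript}

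\begin{abstract}
We characterise quandle invariants of links by their values on closed braids. An invariant that is multiplicative under split union counts the colourings by a finite quandle if, and only if, it is a permutation character of every braid group. It is a $U(1)$-valued shadow cocycle invariant of a finite quandle if, and only if, it is the character of a unitary monomial representation of every braid group. The representations of different braid groups need not be related. Both statements follow from a classification of monomial Markov traces, in which the quandle is recovered from an invariant random subgroup of the infinite braid group. We apply this to unitary ribbon categories and to state sums with non-negative weights.
\end{abstract}

\maketitle

\section*{Introduction}

Many link invariants are obtained by colouring a diagram with elements of a finite algebraic structure. Quandle colourings can be weighted by cocycles \cite{CJKLS}, and the regions of the diagram can be coloured as well, which gives the shadow cocycle invariants \cite{CKS,FRS}. Eisermann's colouring polynomials \cite{E} weight a group colouring by the image of the longitude. Faria Martins and Picken \cite{FMP} colour arcs and crossings in a finite categorical group, by means of a Reidemeister pair, and they recover the cocycle invariants and the colouring polynomials as special cases. Taken all together, such invariants are very strong: Biswas and Singh \cite{BS}, building on Xu \cite{Xu}, proved that the colouring polynomials distinguish all oriented knots.

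How far can constructions of this kind be generalised? Several generalisations have been reduced to quandles, one at a time. Ishikawa and Tanaka \cite{IT} did this for biquandle colourings and biquandle cocycle invariants, and Nikonov \cite{Ni} for colourings by biquandloids. Each reduction starts from an algebraic structure and builds a quandle out of its operations. It therefore says nothing about structures of another type, or about an invariant of which one knows only the values.

Our starting point is a property shared by these constructions. On the closures of $n$-strand braids, the invariant is the trace of a \emph{monomial} representation of the braid group $B_n$, that is, one which permutes the lines spanned by the vectors of a basis. The same holds for the invariants coming from twisted quantum doubles of finite groups; see \cite{ERW,GR}. We show that this property alone forces the invariant to come from a quandle. Let $Z$ be an invariant of oriented links which is multiplicative under split union and has value $d>0$ on the unknot. Then (Corollary \ref{mult}):
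\begin{itemize}
\item $Z$ is the number of colourings by a quandle with $d$ elements if, and only if, $\beta\mapsto Z(\hat\beta)$ is a permutation character of $B_n$ for every $n$;
\item $Z$ is a $U(1)$-valued shadow cocycle invariant of a quandle with $d$ elements if, and only if, $\beta\mapsto Z(\hat\beta)$ is the character of a unitary monomial representation of $B_n$ for every $n$.
\end{itemize}
We assume no Yang--Baxter operator, no tensor product structure, and no map between the representations for different $n$. The main theorem (Theorem \ref{main}) is more general. It allows actions on finite measure spaces, and in place of multiplicativity it asks only that a split unknot multiply $Z$ by $d$, which is the usual setting of Markov traces.

The idea of the proof is to let $n$ tend to infinity. The stabiliser of a randomly chosen basis line then converges to an invariant random subgroup $H$ of the infinite braid group, in the sense of \cite{AGV}. Say that two strands have the same colour when the half twist exchanging them lies in $H$. A second moment computation shows that there are exactly $d$ colours. A braid can then be moved, by conjugation within $H$, to any other set of strands with the same colours. This makes the action of braids on colours local, and the quandle appears.

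The model for this argument is Vershik's description of the invariant random subgroups of the infinite symmetric group \cite{V}, which rests on Kingman's theory of random partitions \cite{K}. That invariance under braids can replace exchangeability was shown by Gohm and K\"ostler \cite{GK}, and used by Gabriel \cite{Ga}. Moving a central power of one colour through a word, as in Subsection \ref{shadow}, is a familiar device for Hurwitz spaces \cite{EVW}.

In Section 1 we attach to a finite quandle $Q$ an abelian group $A(Q)$, whose characters are the weights of shadow cocycles. Section 2 defines monomial invariants, and Section 3 classifies them. Section 4 contains the applications. In Subsection \ref{ssmult} we prove the two characterisations above. In Subsection \ref{ssribbon} we show that, for a simple object of a unitary ribbon category, either the link invariant is a quandle cocycle invariant or the monomial part of the braid representations is asymptotically negligible. In Subsection \ref{ssstate} we treat arbitrary state sums with non-negative weights, assuming only that the total sum is a link invariant.

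\section{Quandle colourings of braids and the group $A(Q)$}

\subsection{Band generators and increasing maps}
Let $\N=\{1,2,\dots\}$. Let $B=\bigcup_n B_n$ be the infinite braid group, with generators $\s_1,\s_2,\dots$, and let $\sh\colon B\to B$ be the shift $\s_i\mapsto\s_{i+1}$. Groups act on the left. For $i<j$, the \emph{band generator} \cite{BKL} is
\[
a_{ij}=a_{ji}=(\s_{j-1}\cdots\s_{i+1})\,\s_i\,(\s_{j-1}\cdots\s_{i+1})^{-1}.
\]
The braid relations give, for $k,l\notin\{j,j+1\}$,
\begin{equation}\label{move}
\s_ja_{jk}\s_j^{-1}=a_{j+1,k},\qquad \s_ja_{kl}\s_j^{-1}=a_{kl}.
\end{equation}
Thus conjugation by $\s_j$ moves the index $j$ to $j+1$, provided that $j+1$ is not in use.

Given a strictly increasing map $f\colon\{1,\dots,n\}\to\N$, put
\[
g_f=s_1s_2\cdots s_n,\qquad\text{where } s_i=\s_{f(i)-1}\cdots\s_{i+1}\s_i
\]
(so $s_i=1$ if $f(i)=i$). Define $f_*\colon B_n\to B$ by $f_*\beta=g_f\beta g_f^{-1}$. By \eqref{move} we have $f_*a_{ij}=a_{f(i)f(j)}$, hence $(e\circ f)_*=e_*f_*$. In $B_3$ we have $a_{13}=\s_2\s_1\s_2^{-1}=\s_1^{-1}\s_2\s_1$. Applying $f_*$, we obtain for $i<j<k$:
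\begin{equation}\label{tri}
a_{jk}a_{ij}a_{jk}^{-1}=a_{ik}=a_{ij}^{-1}a_{jk}a_{ij}.
\end{equation}

Let $Q$ be a finite set. We call a sequence $x\in Q^\N$ \emph{full} if each element of $Q$ occurs in it infinitely often. Let $\Gamma_x\subset B$ be the subgroup generated by the $a_{ij}$ with $x_i=x_j$.

\begin{Lemma}[Sliding]\label{slide}
Let $x$ be full, and let $f,f'\colon\{1,\dots,n\}\to\N$ be increasing maps with $x\circ f=x\circ f'$. Then there is $h\in\Gamma_x$ such that $f'_*\beta=h(f_*\beta)h^{-1}$ for all $\beta\in B_n$.
\end{Lemma}
\begin{proof}
Suppose first that $f$ and $f'$ differ only at $i$, with $f(i)<f'(i)$. Let $e\colon\{1,\dots,n+1\}\to\N$ enumerate the union of their images. Then $f=e\circ u$ and $f'=e\circ u'$, where $u$ omits $i+1$ and $u'$ omits $i$. By \eqref{move}, $u'_*\beta=\s_i(u_*\beta)\s_i^{-1}$. So we can take $h=e_*\s_i=a_{f(i)f'(i)}$.

In general, since $x$ is full, there is an increasing $f''$ with $x\circ f''=x\circ f$ and $f''(1)>\max(f(n),f'(n))$. Each of $f$ and $f'$ is turned into $f''$ by changing its values one at a time, from the last to the first.
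\end{proof}

\subsection{Definition of $A(Q)$}
A \emph{quandle} is a set $Q$ with an operation $\tr$ such that each map $b\mapsto a\tr b$ is bijective, $a\tr a=a$, and $a\tr(b\tr c)=(a\tr b)\tr(a\tr c)$. All quandles will be finite. The group $B_n$ acts on $Q^n$, and $B$ acts on $Q^\N$, by
\begin{equation}\label{action}
\s_j(\dots,x_j,x_{j+1},\dots)=(\dots,x_j\tr x_{j+1},\,x_j,\dots).
\end{equation}
The fixed points of $\beta\in B_n$ are the $Q$-colourings of its closure $\hat\beta$. Since $\s_j$ carries the $j$-th entry to position $j+1$, and changes no entry outside positions $j$ and $j+1$,
\begin{equation}\label{begin}
\text{the sequence } g_f^{-1}x \text{ begins with the word } x\circ f.
\end{equation}

\begin{Definition}
The abelian group $A(Q)$ has a generator $[\beta,c]$ for each $n$, each $\beta\in B_n$ and each $c\in Q^n$ with $\beta c=c$. The relations are:
\begin{itemize}
\item[(A1)] $[\alpha\beta,c]=[\alpha,c]+[\beta,c]$, if $\alpha$ and $\beta$ fix $c$;
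\item[(A2)] $[g\beta g^{-1},gc]=[\beta,c]$, for $g\in B_n$;
\item[(A3)] $[\beta,(c,u)]=[\beta,c]$, for $u\in Q$;
\item[(A4)] $[\s_i,c]=0$, if $c_i=c_{i+1}$.
\end{itemize}
\end{Definition}

For $x\in Q^\N$, let $G_x\subset B$ be its stabiliser. We have a homomorphism $\pi_x\colon G_x\to A(Q)$ given by $\pi_x(\beta)=[\beta,(x_1,\dots,x_n)]$, for $n$ large. By (A2), (A3) and \eqref{begin},
\begin{equation}\label{pi}
\pi_{gx}(g\beta g^{-1})=\pi_x(\beta),\qquad \pi_x(f_*\beta)=[\beta,x\circ f],
\end{equation}
where $\beta$ fixes $x$ in the first formula and $x\circ f$ in the second. In particular, the class of two coloured braids placed side by side is the sum of their classes.

Let $N_x\subset G_x$ be the subgroup generated by all $g^{-1}\s_ig$ with $g\in B$ and $(gx)_i=(gx)_{i+1}$. Then $N_{gx}=gN_xg^{-1}$, so $N_x$ is normal in $G_x$. By \eqref{begin}, it contains $\Gamma_x$.

\begin{Proposition}\label{kernel}
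If $x$ is full, then $\pi_x$ induces an isomorphism $G_x/N_x\cong A(Q)$.
\end{Proposition}
\begin{proof}
By (A4), $\pi_x$ vanishes on $N_x$. We construct the inverse. Given $\beta c=c$, choose $f$ with $x\circ f=c$, and let $\kappa(\beta,c)$ be the class of $f_*\beta$ in $G_x/N_x$. By Lemma \ref{slide}, it does not depend on $f$. We claim that
\begin{equation}\label{claim}
g\beta g^{-1}\in\kappa(\beta,c)\quad\text{whenever $g^{-1}x$ begins with $c$.}
\end{equation}
Say $g\in B_m$, and choose $f$ with $f(1)>m$. Then $f_*\beta$ commutes with $g$, and $(g^{-1}x)\circ f=c$. Lemma \ref{slide}, applied to $g^{-1}x$, gives $\beta\in(f_*\beta)N_{g^{-1}x}$. Conjugating by $g$ proves \eqref{claim}.

The case $g=1$ shows that each element of $G_x$ is congruent, modulo $N_x$, to a braid on strands arbitrarily far to the right. Hence $G_x/N_x$ is abelian. Clearly $\kappa$ respects (A1), (A3) and (A4). For (A2), let $h\in B_n$ and choose $g$ such that $g^{-1}x$ begins with $hc$. Then $(gh)^{-1}x$ begins with $c$, so $gh\beta h^{-1}g^{-1}$ represents both $\kappa(h\beta h^{-1},hc)$ and $\kappa(\beta,c)$. Thus $\kappa$ is a homomorphism on $A(Q)$. It is inverse to the map induced by $\pi_x$, by \eqref{pi} and \eqref{claim}.
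\end{proof}

\begin{Definition}
For a function $\chi\colon A(Q)\to\C$ and $\beta\in B_n$, put
\[
Z_{Q,\chi}(\hat\beta)=\sum_{c\in Q^n,\ \beta c=c}\chi([\beta,c]).
\]
\end{Definition}

This is an invariant of oriented links, by Markov's theorem. Indeed, (A2) gives invariance under conjugation. The fixed points of $\beta\s_n^{\pm1}$ are the words $(c,c_n)$ with $\beta c=c$, and $[\beta\s_n^{\pm1},(c,c_n)]=[\beta,c]$. For $\chi=1$ we get the number of colourings.

\subsection{Shadow cocycles}\label{shadow}
We now identify the invariants given by characters of $A(Q)$. A \emph{$Q$-set} is a set $Y$, possibly infinite, with permutations $y\mapsto a\cdot y$, for $a\in Q$, such that $a\cdot(b\cdot y)=(a\tr b)\cdot(a\cdot y)$. For a word $c$ we write $c\cdot y=c_1\cdot(\cdots(c_n\cdot y))$.

A \emph{shadow cocycle} with values in an abelian group $A$ is a map $\theta\colon Q\times Q\times Y\to A$ such that $\theta(a,a,y)=0$ and
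\begin{multline}\label{cocycle}
\theta(a,b,c\cdot y)+\theta(a,c,y)+\theta(a\tr b,a\tr c,a\cdot y)\\
=\theta(b,c,y)+\theta(a,b\tr c,b\cdot y)+\theta(a,b,y).
\end{multline}
This equation is the braid relation for the rules
\begin{equation}\label{weight}
\begin{split}
\Theta(\s_i,c,y)&=\theta\big(c_i,c_{i+1},(c_{i+2},\dots,c_n)\cdot y\big),\\
\Theta(\alpha\beta,c,y)&=\Theta(\alpha,\beta c,y)+\Theta(\beta,c,y),
\end{split}
\end{equation}
which therefore define $\Theta(\beta,c,y)$ for all $\beta\in B_n$ and $c\in Q^n$. If $\beta c=c$, this is the Boltzmann weight of the colouring $c$, the region to the right of the braid having colour $y$. For $A=U(1)$ or $A=\R_{>0}$, the sum in $\C$ of these weights over all colourings, with $y$ fixed, is the \emph{shadow cocycle invariant} \cite{CKS,FRS}. When $Y$ is a point, it is the cocycle invariant of \cite{CJKLS}.

\begin{Proposition}\label{universal}
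The homomorphisms $A(Q)\to A$ are exactly the maps $[\beta,c]\mapsto\Theta(\beta,c,y)$, where $\theta$ is an $A$-valued shadow cocycle on a $Q$-set $Y$, and $y\in Y$.
\end{Proposition}
\begin{proof}
Such a map clearly respects (A1), (A2) and (A4). For (A3), take $g=\s_1\cdots\s_n$. Then $g\beta g^{-1}=\sh\beta$, and $g(c,u)=(u',c)$ for some $u'\in Q$. Hence $\Theta(\beta,(c,u),y)=\Theta(\sh\beta,(u',c),y)=\Theta(\beta,c,y)$.

Conversely, it suffices to realise the identity map of $A(Q)$. Write $\sim$ for equivalence under the braid action. Let $Y$ be the set of $B$-orbits of full sequences, and let $a\in Q$ act by prefixing the letter $a$. This map is surjective, because a letter $a$ can be moved to the front of a sequence, without changing its colour, by generators $\s_j^{-1}$.

To see that it is injective, suppose that $as\sim as'$. Choose $N\ge1$ such that the $N$-th power of $b\mapsto a\tr b$ is the identity. Then $a^Nv\sim va^N$ for each finite word $v$. We can write $s=vt$ and $s'=v't$, with $av\sim av'$. Hence $va^N\sim v'a^N$. By surjectivity, $t\sim a^Nt'$ for some $t'$, so $s\sim va^Nt'\sim v'a^Nt'\sim s'$. By \eqref{action}, $Y$ is a $Q$-set.

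Choose a sequence $s_y$ in each orbit $y$, and braids $g_{a,y}$ taking $as_y$ to $s_{a\cdot y}$. For a word $c=(a,c')$, define recursively $g_{c,y}=g_{a,c'\cdot y}\sh(g_{c',y})$. This braid takes $cs_y$ to $s_{c\cdot y}$. Put
\[
\Theta(\beta,c,y)=\pi_{s_{c\cdot y}}\big(g_{\beta c,y}\,\beta\,g_{c,y}^{-1}\big),\qquad \theta(a,b,y)=\Theta(\s_1,(a,b),y).
\]
The second rule in \eqref{weight} is immediate. For the first, write $c=uvu'$ with $v=(c_i,c_{i+1})$, and put $y'=u'\cdot y$. Then
\[
g_{c,y}=g_{u,v\cdot y'}\,\sh^{i-1}(g_{v,y'})\,\sh^{i+1}(g_{u',y}).
\]
The outer two factors are the same for $\s_ic$ as for $c$, and the last one commutes with $\s_i$. So \eqref{pi} gives $\Theta(\s_i,c,y)=\theta(c_i,c_{i+1},y')$. The braid relation now yields \eqref{cocycle}. Finally, if $\beta c=c$ then $\Theta(\beta,c,y)=[\beta,c]$ by \eqref{pi}. In particular $\theta(a,a,y)=0$.
\end{proof}

\section{Monomial link invariants}

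\subsection{Partial characters}
\begin{Definition}
A \emph{partial character} of a countable group $G$ is a function $\f\colon G\to\C$ which is a homomorphism to $\C^\times$ on some subgroup, called its \emph{support}, and is zero elsewhere. It is \emph{unitary} if $|\f|$ takes values in $\{0,1\}$, and \emph{positive} if $\f\ge0$. We call these the two \emph{types}.
\end{Definition}

Equivalently, $\f(1)=1$ and $\f(\alpha)\f(\alpha\beta)=\f(\alpha)^2\f(\beta)$ for all $\alpha,\beta\in G$. So the partial characters of either type form a closed subset of $\C^G$. The group $G$ acts on them by $(g\f)(\beta)=\f(g^{-1}\beta g)$. We extend functions on $G$ linearly to $\C[G]$.

A unitary partial character is a diagonal coefficient of an induced unitary representation, so it is positive definite. Therefore
\begin{equation}\label{ineq}
\begin{aligned}
|\f(y)|^2&\le\f(y^*y)&&\text{for $y\in\C[G]$, if $\f$ is unitary},\\
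\f(\alpha)\f(\beta)&\le\f(\alpha\beta)&&\text{for $\alpha,\beta\in G$, if $\f$ is positive}.
\end{aligned}
\end{equation}

\begin{Definition}
A function on $G$ is \emph{monomial}, of unitary or positive type, if it has the form $\beta\mapsto\int\f(\beta)\,dm(\f)$, where $m$ is a finite $G$-invariant measure on the partial characters of that type.
\end{Definition}

\begin{Example}\label{matrices}
Let $\rho$ be a finite-dimensional representation of $G$ by monomial matrices. Each diagonal entry $\beta\mapsto\rho(\beta)_{vv}$ is a partial character, supported on the stabiliser of the $v$-th line, and $G$ permutes these functions. If $\rho$ is unitarisable, they are unitary, since a non-zero diagonal entry of a monomial matrix is an eigenvalue. If the matrices are non-negative, they are positive. In either case the character of $\rho$ is a monomial function. So is any positive linear combination of such characters of one type.
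\end{Example}

\subsection{Markov invariants}
Let $U$ be the unknot, and let $\sqcup$ denote split union.

\begin{Definition}
A complex-valued invariant $Z$ of oriented links is a \emph{Markov invariant of dimension} $d>0$ if $Z(U)=d$ and $Z(L\sqcup U)=d\,Z(L)$ for all $L$. It is \emph{multiplicative} if $Z(L\sqcup L')=Z(L)Z(L')$ for all $L,L'$. We write $Z_n$ for the function $\beta\mapsto Z(\hat\beta)$ on $B_n$.
\end{Definition}

The functions $d^{-n}Z_n$ fit together into a class function $\tau$ on $B$, the Markov trace of $Z$. Put $z=1/d$. The closures of $\s_1^{\pm1}\in B_2$ and of $\s_1^{\pm1}\s_2^{\pm1}\in B_3$ are unknots. Hence, for distinct $j,k>i$ and all signs,
\begin{equation}\label{values}
\tau(1)=1,\qquad\tau(a_{ij}^{\pm1})=z,\qquad\tau(a_{ij}^{\pm1}a_{ik}^{\pm1})=z^2.
\end{equation}

\begin{Example}\label{converse}
Let $\chi$ be a partial character of $A(Q)$, of either type. Then $Z=Z_{Q,\chi}$ is a Markov invariant of dimension $|Q|$. For $c\in Q^n$, put $\f_c(\beta)=\chi([\beta,c])$ if $\beta c=c$, and $\f_c(\beta)=0$ otherwise. These are partial characters of $B_n$, with $g\f_c=\f_{gc}$, and their sum is $Z_n$. So $Z_n$ is monomial. If $\chi$ is a character, then $Z$ is multiplicative. A typical example with smaller support is the number of colourings whose cocycle weight is trivial.
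\end{Example}

\begin{Example}
Let $\Phi$ be an unframed Reidemeister pair for a finite crossed module $\partial\colon E\to G$, as in \cite{FMP}. The second and third Reidemeister conditions make $B_n$ act on $G^n$, and they give each coloured braid an evaluation $e(\beta,c)\in E$ which is multiplicative under composition. If $\beta c=c$, then $e(\beta,c)$ lies in the central subgroup $\ker\partial$, and $I_\Phi(\hat\beta)=\sum_{\beta c=c}e(\beta,c)$. Compose with a character of $\ker\partial$. As in the previous example, the result is a Markov invariant, of dimension $|G|$, for which each $Z_n$ is monomial of unitary type.
\end{Example}

\section{The quandle of a monomial link invariant}

\begin{Theorem}\label{main}
Let $Z$ be a Markov invariant of dimension $d$. Fix one of the two types, unitary or positive. The following are equivalent.
\begin{enumerate}
\item $Z_n$ is monomial of that type for infinitely many $n$.
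\item $Z_n$ is monomial of that type for all $n$.
\item The number $d$ is an integer, and
\[
Z=\int Z_{Q,\chi}\,d\nu(Q,\chi)
\]
for a probability measure $\nu$ on the pairs consisting of a quandle structure $Q$ on $\{1,\dots,d\}$ and a partial character $\chi$ of $A(Q)$ of that type.
\end{enumerate}
If $Z_n$ is a permutation character for infinitely many $n$, then $\nu$ can be chosen so that $\chi$ takes values in $\{0,1\}$.
\end{Theorem}

Example \ref{converse} shows that (3) implies (2), and (2) trivially implies (1). In the rest of this section we assume (1) and prove (3).

\subsection{Passing to the infinite braid group}\label{limit}
For infinitely many $n$ we have a $B_n$-invariant probability measure $m_n$, on partial characters of $B_n$, whose mean is $\tau|_{B_n}$. Extend these partial characters by zero to $B$.

For each $\beta$, the second moments $\int|\f(\beta)|^2\,dm_n$ are bounded. The bound is $1$ in the unitary case, and $\tau(\beta^2)$ in the positive case, by \eqref{ineq}. So the measures $m_n$ on $\C^B$ are tight, and the coordinate functions are uniformly integrable. A subsequence therefore converges weakly to a probability measure $m$ with mean $\tau$. It is $B$-invariant, and it is carried by the partial characters of the given type. If the $m_n$ are carried by $\{0,1\}$-valued functions, then so is $m$.

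From now on $\f$ is a random partial character with law $m$, and $H$ is its support. Expectations are denoted by $\E$.

\subsection{Colouring the strands}
\begin{Lemma}\label{average}
For each $i\in\N$ and $\epsilon=\pm1$, the averages $\frac1N\sum_{j=i+1}^{i+N}\f(a_{ij}^\epsilon)$ converge to $z$ in $L^2(m)$.
\end{Lemma}
\begin{proof}
Put $y=\frac1N\sum_{j=i+1}^{i+N}a_{ij}^\epsilon\in\C[B]$. We use \eqref{ineq} and \eqref{values}. In the unitary case,
\[
\E|\f(y)-z|^2\le\tau\big((y-z)^*(y-z)\big)=\frac{1-z^2}{N}.
\]
In the positive case, $\E\f(y)=z$ and
\[
\E\f(y)^2\le\tau(y^2)=z^2+\frac{\tau(\s_1^{2\epsilon})-z^2}{N}.\qedhere
\]
\end{proof}

Choose a sequence $N_k\to\infty$ along which all these averages converge almost surely. Write $i\approx j$ if $i=j$ or $a_{ij}\in H$. By \eqref{tri}, if two of $a_{ij},a_{ik},a_{jk}$ lie in $H$, then so does the third, and $\f$ takes the same value on all three. Hence $\approx$ is an equivalence relation on $\N$, and $\f(a_{ij})$ depends only on the class containing the distinct indices $i$ and $j$.

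\begin{Lemma}\label{classes}
The number $d$ is an integer. Almost surely, the relation $\approx$ has exactly $d$ classes, each of them has density $z$ along $(N_k)$, and $\f(a_{ij})=1$ for all distinct $i\approx j$.
\end{Lemma}
\begin{proof}
Fix $i$, and let $p_k$ be the proportion of $j\in\{i+1,\dots,i+N_k\}$ with $j\approx i$. Since $z\ne0$, Lemma \ref{average} shows that the class of $i$ is not a singleton. Let $q$ be the value of $\f$ on its band generators. Then $qp_k\to z$ and $q^{-1}p_k\to z$. As $z>0$ and $p_k\ge0$, it follows that $q=1$ and $p_k\to z$.

So every class has density $z$, and there are only finitely many classes. Their densities add up to $1$, hence their number is $1/z$.
\end{proof}

We discard a $B$-invariant null set, so that the conclusion of Lemma \ref{classes} always holds. Put $Q=\{1,\dots,d\}$. Let $\Omega$ be the set of pairs $\w=(\f,x)$, where $x\colon\N\to Q$ is a map whose fibres are the classes of $\approx$. Give $\Omega$ the probability measure in which $\f$ has law $m$ and $x$ is uniform among the $d!$ choices. We also write $x=x(\w)$. This is a full sequence, and $\Gamma_x\subset H$.

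An element $g\in B_n$ commutes with $a_{jk}$ for $j,k>n$. So $\f$ and $g\f$ define the same equivalence relation on $\{n+1,n+2,\dots\}$. There is thus a unique point $g\w=(g\f,x')$ of $\Omega$ such that $x'$ and $x$ agree at all large indices. This defines a measure-preserving action of $B$ on $\Omega$.

If $h\in H$ then $h\f=\f$, and hence
\begin{equation}\label{fix}
h\w=\w\quad\text{for all }h\in H.
\end{equation}
The colour of an index is found by comparing it with large indices. So \eqref{move} gives
\begin{equation}\label{partial}
x(\s_j\w)_{j+1}=x(\w)_j,\qquad x(\s_j\w)_k=x(\w)_k\quad\text{for }k\ne j,j+1.
\end{equation}
These were the only properties used for \eqref{begin}. Therefore $x(g_f^{-1}\w)$ begins with $x(\w)\circ f$. In particular, every finite word in $Q$ begins the sequence of some point in the orbit of $\w$.

\begin{Lemma}\label{uniform}
Let $\xi$ be a $B$-invariant measurable function on $\Omega$ which is bounded or non-negative. For each $c\in Q^n$,
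\[
\E\big(\xi\cdot 1_{(x_1,\dots,x_n)=c}\big)=z^n\,\E\xi .
\]
\end{Lemma}
\begin{proof}
By monotone convergence we can assume that $\xi$ is bounded. Let $j\ge n$, and let $f$ have image $\{1,\dots,n-1,j\}$. Applying $g_f^{-1}$, we see that the left-hand side equals
\[
\E\big(\xi\cdot1_{(x_1,\dots,x_{n-1})=(c_1,\dots,c_{n-1})}\cdot1_{x_j=c_n}\big).
\]
Average over $n\le j\le N_k$ and let $k\to\infty$. By Lemma \ref{classes} and dominated convergence, the last factor is replaced by $z$. Now use induction on $n$.
\end{proof}

\subsection{The quandle operation}
Equation \eqref{partial} leaves one colour undetermined, namely $x(\s_j\w)_j$. We show that it depends only on the two colours that cross.

\begin{Proposition}\label{quandle}
For each $\w\in\Omega$ there is a quandle structure $Q_\w$ on $Q$ such that $Q_{g\w}=Q_\w$ and $x(g\w)=g\,x(\w)$ for all $g\in B$, the action on sequences being \eqref{action}.
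\end{Proposition}
\begin{proof}
Let $b=\s_1^{-1}a_{13}\s_1\in B_3$, and let $f\colon\{1,2,3\}\to\N$ be increasing. Since $\Gamma_x\subset H$, Lemma \ref{slide} shows that the condition $f_*b\in H$ depends only on the triple $x\circ f$. Let $T_\w\subset Q^3$ be the set of triples for which it holds.

Given $g\in B_n$, we can test any triple using a map $f$ with $f(1)>n$. Then $g$ commutes with $f_*b$ and does not change $x\circ f$. Hence $T_{g\w}=T_\w$.

Fix $j$ and $t\in Q$, and choose $k>j+1$ with $x_k=t$. Then $x(\s_j\w)_j=t$ if, and only if, $(\s_j\f)(a_{jk})\ne0$. This says that $\s_j^{-1}a_{jk}\s_j\in H$, and this braid is $f_*b$ for $f=(j,j+1,k)$. Thus
\[
x(\s_j\w)_j=t\iff(x_j,x_{j+1},t)\in T_\w .
\]
Every pair of colours begins the sequence of some point in the orbit of $\w$. It follows that $T_\w$ is the graph of an operation $(u,v)\mapsto u\tr v$. Together with \eqref{partial}, this shows that each $\s_j$ acts on the sequences of this orbit by \eqref{action}.

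It remains to check the axioms, and again we use that all words occur as initial segments. Since $\s_1$ permutes the orbit, the map $(u,v)\mapsto(u\tr v,u)$ of $Q^2$ is surjective. So each map $v\mapsto u\tr v$ is bijective. The relation $\s_1\s_2\s_1=\s_2\s_1\s_2$ gives self-distributivity. If $x_1=x_2$ then $\s_1\in H$, so $\s_1$ fixes $\w$ by \eqref{fix}. This gives $u\tr u=u$.
\end{proof}

\subsection{The weights}
We can now finish the proof of Theorem \ref{main}. Let $\w=(\f,x)$, and use the quandle $Q_\w$.

By \eqref{fix} and Proposition \ref{quandle}, we have $H\subset G_x$. Suppose that $(gx)_i=(gx)_{i+1}$. Lemma \ref{classes}, applied to $g\w$, gives $\f(g^{-1}\s_ig)=(g\f)(\s_i)=1$. So $\f=1$ on $N_x$. By Proposition \ref{kernel}, there is a unique partial character $\chi_\w$ of $A(Q_\w)$ such that
\[
\f=\chi_\w\circ\pi_x\quad\text{on }G_x .
\]
It takes its values among those of $\f$. By \eqref{pi} we have $\chi_{g\w}=\chi_\w$. The maps $\w\mapsto Q_\w$ and $\w\mapsto\chi_\w$ are measurable, since each of their values is read off from countably many coordinates of $\w$.

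Let $\beta\in B_n$. For $c\in Q^n$, put $\xi_c(\w)=\chi_\w([\beta,c])$ if $\beta$ fixes $c$ in the quandle $Q_\w$, and $\xi_c(\w)=0$ otherwise. These functions are $B$-invariant, and
\[
\f(\beta)=\sum_{c\in Q^n}\xi_c(\w)\,1_{(x_1,\dots,x_n)=c}.
\]
By Lemma \ref{uniform},
\[
Z(\hat\beta)=d^n\,\E\f(\beta)=\sum_{c\in Q^n}\E\,\xi_c=\E\,Z_{Q_\w,\chi_\w}(\hat\beta).
\]
So (3) holds, with $\nu$ the law of $(Q_\w,\chi_\w)$. The last assertion of the theorem follows from the remark on $\{0,1\}$-valued functions in Subsection \ref{limit}. \qed

\section{Applications}

\subsection{Colouring numbers and cocycle invariants}\label{ssmult}
\begin{Corollary}\label{mult}
Let $Z$ be a multiplicative Markov invariant of dimension $d$.
\begin{enumerate}
\item If $Z_n$ is monomial of unitary (respectively positive) type for infinitely many $n$, then $Z$ is a shadow cocycle invariant, with values in $U(1)$ (respectively $\R_{>0}$), of a quandle with $d$ elements.
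\item $Z$ is a $U(1)$-valued shadow cocycle invariant of a finite quandle if, and only if, each $Z_n$ is the character of a unitary monomial representation.
\item $Z$ is the number of colourings by a finite quandle if, and only if, each $Z_n$ is a permutation character.
\end{enumerate}
\end{Corollary}
\begin{proof}
Take $\nu$ as in Theorem \ref{main}. By Proposition \ref{universal}, to prove (1) we need a single pair $(Q,\chi)$, with $\chi$ of full support, such that $Z=Z_{Q,\chi}$. For $L=\hat\beta$, let $L^*$ be the closure of $\beta^{-1}$. It has the same colourings as $L$, with opposite classes in $A(Q)$.

Consider first the unitary type. A unitary partial character $\chi$ of a countable abelian group is the average, for Haar measure, of the characters $\chi'$ which extend it from its support. For these, $Z_{Q,\chi'}$ is multiplicative and $Z_{Q,\chi'}(L^*)=\overline{Z_{Q,\chi'}(L)}$. Hence
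\[
\iint|Z_{Q,\chi'}(L)|^2\,d\chi'\,d\nu=Z(L\sqcup L^*)=Z(L)Z(L^*)=|Z(L)|^2 .
\]
So $Z_{Q,\chi'}(L)$ has variance zero. As there are only countably many links, $Z=Z_{Q,\chi'}$ for almost every $(Q,\chi')$.

For the positive type, \eqref{ineq} gives
\[
Z(L)^2=Z(L\sqcup L)\ge\int Z_{Q,\chi}(L)^2\,d\nu\ge Z(L)^2 .
\]
Hence $Z=Z_{Q,\chi}$ almost surely, and in particular $Z_{Q,\chi}$ is multiplicative. The equality $Z_{Q,\chi}(L\sqcup L^*)=Z_{Q,\chi}(L)Z_{Q,\chi}(L^*)$ then forces equality in each of the inequalities $\chi(a-a')\ge\chi(a)\chi(-a')$, where $a$ and $a'$ are classes of colourings of $L$. Taking $a=a'$, we get $\chi(a)\ne0$. By Proposition \ref{kernel}, every element of $A(Q)$ is the class of a colouring of some closed braid. So $\chi$ has full support, which proves (1).

If the $Z_n$ are permutation characters, we can also assume that $\chi$ takes values in $\{0,1\}$. Then $\chi=1$. This and (1) give the ``if'' parts of (2) and (3). For the converses, let $B_n$ act on the space with basis $Q^n$ by \eqref{action}, with the weights \eqref{weight} in case (2).
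\end{proof}

\subsection{Unitary ribbon categories}\label{ssribbon}
Let $X$ be a simple object, of quantum dimension $d$, in a unitary ribbon fusion category. Divide the braiding on $X\otimes X$ by the twist of $X$. For each simple object $Y$, we obtain a unitary representation of $B_n$ on $V_{Y,n}=\Hom(Y,X^{\otimes n})$. The Reshetikhin--Turaev invariant \cite{Tu}
\[
Z_X(\hat\beta)=\sum_Y\dim(Y)\,\Tr(\beta\,|\,V_{Y,n})
\]
is a multiplicative Markov invariant of dimension $d$.

Define $\mu_n(X)\in[0,1]$ as the largest value of $d^{-n}\sum_Y\dim(Y)\dim W_Y$, where each $W_Y\subset V_{Y,n}$ is a subrepresentation which is monomial in some basis.

\begin{Theorem}\label{ribbon}
Either $d$ is an integer and $Z_X$ is a $U(1)$-valued shadow cocycle invariant of a quandle with $d$ elements, or $\mu_n(X)\to0$ as $n\to\infty$.
\end{Theorem}
\begin{proof}
Suppose that $\mu_n(X)\ge\delta>0$ for infinitely many $n$. Let $\tau$ be the Markov trace of $Z_X$. For these $n$, Example \ref{matrices} gives a monomial function $\tau_n$ on $B_n$, of unitary type, such that $\tau_n(1)=1$ and $\tau|_{B_n}-\delta\tau_n$ is positive definite. Pass to a weak limit of the measures, as in Subsection \ref{limit}. We obtain a monomial function $\tau'$ on $B$, of unitary type, such that $\tau'(1)=1$ and $\tau-\delta\tau'$ is positive definite.

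Let $\beta\in B_r$, and put
\[
y=\frac1N\sum_{k=0}^{N-1}\sh^{kr}\beta-\tau(\beta)\in\C[B].
\]
The braids in this sum are conjugate to $\beta$ and involve disjoint sets of strands. So $\tau'(y)=\tau'(\beta)-\tau(\beta)$, and multiplicativity gives $\tau(y^*y)=(1-|\tau(\beta)|^2)/N$. Therefore
\[
|\tau'(\beta)-\tau(\beta)|^2\le\tau'(y^*y)\le\delta^{-1}\tau(y^*y)\longrightarrow0 .
\]
Hence $\tau=\tau'$. The restriction of $\tau$ to each $B_n$ is thus monomial, and Corollary \ref{mult} applies.
\end{proof}

\begin{Example}
The second alternative holds whenever $d$ is not an integer. It also holds if $d=2$ and $Z_X(K)\ne2$ for some knot $K$. Indeed, a quandle with two elements is trivial, so its colourings of a knot are constant, and constant colourings have class zero by (A1) and (A4).
\end{Example}

\subsection{State sums with non-negative weights}\label{ssstate}
Let $S$ be a finite set, and let $W_+,W_-\colon S^4\to[0,\infty)$ be any two functions. Let $D$ be a connected oriented link diagram with at least one crossing. Put
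\[
Z(D)=\sum_{\ell}\ \prod_{\text{crossings }p}W_{\operatorname{sign}(p)}(\text{the labels of the four edges at }p),
\]
where $\ell$ runs over all maps to $S$ from the edges of the underlying $4$-valent graph.

This covers every count of colourings of arcs, edges, regions and crossings by finite sets, subject to rules at the crossings. Indeed, the regions of $D$ are discs, so their colours can be recorded on the adjacent edges, and the colours of crossings can be summed into $W_\pm$. A normalising factor for each crossing can also be absorbed into $W_\pm$.

We assume only that the number $Z(D)$ depends on nothing but the link. The weights need not satisfy the Yang--Baxter equation or any other local relation. For virtual links, the passage from invariance of a real state sum to local relations is studied in \cite{RSS}.

\begin{Theorem}\label{state}
Suppose that a positive multiple $\lambda Z$ of this state sum is a Markov invariant of dimension $d$. Then $d$ is an integer, and $\lambda Z=\int Z_{Q,\chi}\,d\nu$, where the quandles $Q$ have $d$ elements and the partial characters $\chi$ are positive. If $\lambda Z$ is multiplicative, then it is an $\R_{>0}$-valued shadow cocycle invariant of a single quandle.
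\end{Theorem}
\begin{proof}
Fix $n\ge2$. By Theorem \ref{main} and Corollary \ref{mult}, it suffices to show that $Z_n$ is the character of a representation by non-negative monomial matrices.

Each letter $\s_i^{\pm1}$ gives a non-negative matrix indexed by $S^n$, acting by $W_\pm$ in positions $i$ and $i+1$. For a word $w$ in these letters, let $M_w$ be the product of the matrices. If $w$ involves every index $i<n$, then its closure is a connected diagram, and $\Tr M_w=Z_n(w)$.

The non-zero entries of the matrices of the letters define a directed graph on $S^n$. Replace by zero all the entries that join different strongly connected components. No trace changes, since a closed path stays in one component.

Let $T$ be the set of words which involve every index and represent $1\in B_n$. The matrices $M_t$, for $t\in T$, are bounded. Indeed, suppose that some $M_t$ has a positive $(a,b)$ entry. Then $a$ and $b$ lie in one component, so there is a word $u$ with $(M_u)_{ba}>0$. For all $t\in T$,
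\[
(M_t)_{ab}(M_u)_{ba}\le\Tr M_{tu}=Z_n(u).
\]
The closed convex hull $K$ of these matrices is therefore a compact semigroup, and so it contains an idempotent $e$. Every element of $K$ has trace $r=Z_n(1)>0$. In particular, the image $V$ of $e$ has dimension $r$.

For a word $w=l_1\cdots l_k$, put $\rho(w)=eM_{l_1}eM_{l_2}e\cdots eM_{l_k}e$. This is a limit of convex combinations of matrices $M_{w'}$, where $w'$ involves every index and represents the same braid as $w$. Hence $\Tr\rho(w)=Z_n(w)$.

If $w$ represents $1$, then $\rho(w)\in K$. All its powers then have trace $r$, so its restriction to $V$ is unipotent. Its powers are also bounded, so this restriction is the identity. Thus $\rho$ defines a representation of $B_n$ on $V$, with character $Z_n$, which preserves the cone $C$ of non-negative vectors in $V$.

Finally, $V$ is a vector lattice for the order defined by $C$: the supremum of $v$ and $v'$ is $e(\max(v,v'))$, the maximum being taken coordinatewise. By Yudin's theorem, the positive cone of a finite-dimensional Archimedean vector lattice is generated by a basis; see also \cite{F}. In such a basis, the automorphisms of $C$ are non-negative monomial matrices.
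\end{proof}

\begin{Remark}
Suppose that the same formula is an invariant for all diagrams, connected or not, with a crossingless circle counting as one edge. Then $Z$ is automatically multiplicative, with $d=|S|$, and the last assertion of Theorem \ref{state} applies.
\end{Remark}

\subsection{The limits of the classification}
The condition $Z(L\sqcup U)=d\,Z(L)$ cannot simply be dropped. The number of Fox $3$-colourings minus $2$ is a permutation character of every $B_n$, obtained by discarding two of the constant words. Its value on the trivial link with $n$ components is $3^n-2$. So it is not a non-negative mixture of invariants $Z_{Q,\chi}$, even if quandles of different orders are allowed.

We have not classified the monomial invariants that fail this condition. Nor have we treated monomial representations whose weights are neither positive nor of modulus one, for which the inequalities \eqref{ineq} are not available.

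\end{document}
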